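\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb,dsfont,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\I}{\mathds{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tens}{\otimes}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\ph}{\varphi}
\newcommand{\sq}{\sqsubseteq}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\gN}{\mathfrak{N}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Dom}{Dom}

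\title[Haar weights on braided quantum groups]{Haar weights on braided quantum groups -- the Radford--Majid theorem and duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Kustermans--Vaes axioms to braided quantum groups over an arbitrary locally compact quantum group $\HH$. The axioms ask for a left and a right invariant weight, and do not require these weights to be equivariant. We prove that bosonization is a bijection between the resulting objects and locally compact quantum groups with a projection onto $\HH$. It follows that the braided Haar weights are unique and automatically relatively invariant under $\HH$ and $\hh\HH$, that Pontryagin duality and a Plancherel theorem hold, and that every locally compact quantum group with a projection has a partial dual.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

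A locally compact quantum group in the sense of Kustermans and Vaes (\cite{KV00,KV03}) is a von Neumann algebra with a comultiplication and two invariant weights, and the whole theory is derived from these weights. A \emph{braided} quantum group has a comultiplication with values in a braided tensor product $N\boxtimes N$, formed with the help of a second quantum group $\HH$. The best understood example is $\SU_q(2)$ with complex $q$ (\cite{KMRW}). Krajczok and So{\l}tan obtained its Haar measure in \cite{KrS} from the Haar measure of its bosonization, which is an ordinary compact quantum group. We treat the general problem behind this example: what is a Haar measure on a braided quantum group, and does it exist exactly when the bosonization has one?

The model is the theorem of Radford and Majid (\cite{Radford,Majid}), which identifies braided Hopf algebras with Hopf algebras having a projection. Operator algebraic versions are known for compact quantum groups (\cite{MRW16}), for manageable multiplicative unitaries (\cite{MRW17}), and for $\mathrm{C}^*$-quantum groups over a regular $\HH$ (\cite{Roy}). The decomposition of a von Neumann algebraic quantum group with a projection is given in \cite{KaS}. None of these provides Haar weights on the braided side outside the compact case. The braided tensor product of von Neumann algebras was constructed in \cite{DCK} with such a theory in view, and that paper also shows an obstacle: braided tensor products of non-equivariant functionals need not exist. But Haar measures are seldom equivariant, as the action of dilations on $\RR$ shows.

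Our results fall into three groups.

First, we give the axioms (Definition \ref{def-main}). We realize $N\boxtimes N$ inside $\B(L^2(\HH))\tens N\tens N$, where every weight can be used for slicing. A weight is invariant if the slice of $\Delta(x)$ is its value on $x$ times a fixed group-like operator. Nothing is assumed about the behaviour of the weights under the actions of $\HH$ and $\hh\HH$, and $\HH$ need not be regular.

Next, we prove the Radford--Majid theorem for locally compact quantum groups (Theorem \ref{thm-main}). A braided bialgebra has Haar weights if and only if its bosonization does, and every locally compact quantum group with a projection arises in this way. The main difficulty is that the natural candidate for the left Haar weight of the bosonization is only relatively invariant. To correct it one needs a uniqueness theorem which is not yet available at that point. We get it by adjoining the dual of the $ax+b$ group and twisting the comultiplication, so that the modular function of that group cancels the defect (Proposition \ref{prop-twist}).

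Finally, we derive the basic structure theory: uniqueness and relative invariance of the Haar weights, the modular element, the scaling group (Theorem \ref{thm-structure}), and duality (Theorem \ref{thm-dual}). The axioms are symmetric in $\HH$ and $\hh\HH$. This yields an existence theorem for ordinary quantum groups: in a quantum group with a projection one may dualize the image of the projection alone (Corollary \ref{cor-partial}). We do not construct an antipode on $N$ itself, so the polar decomposition found in \cite{KrS} is not generalized here.

Several ideas come from earlier work. Integrals on braided Hopf algebras take values in an invertible object (\cite{BKLT}), and our group-like operators record this. Partial duals of Hopf algebras appear in \cite{HS,BLS}. The effect of twisting on Haar weights was studied in \cite{FV}, and the passage between weights on an algebra and on its fixed points in \cite{Kus}. We use Krajczok's theorem on relatively invariant weights from \cite{Kr}. That paper mentions a work of De Commer and Krajczok on braided locally compact quantum groups. We have not seen this work, and it may overlap with ours.

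\subsection{Notation}

All von Neumann algebras have separable preduals, $\tens$ is their spatial tensor product, and homomorphisms are normal, unital and $*$-preserving. We put $\omega_{\eta,\xi}=\langle\eta\,|\,\cdot\,\xi\rangle$ and $\omega_\xi=\omega_{\xi,\xi}$. The symbol $z_{213}$ means that the legs of $z$ are placed in positions $2,1,3$. A \emph{bialgebra} is a von Neumann algebra with an injective coassociative comultiplication. An affiliated operator $\gamma$ is \emph{group-like} if it is strictly positive and $\Delta(\gamma)=\gamma\tens\gamma$.

We fix a locally compact quantum group $\HH$ and write $Q=L^\infty(\HH)$, $\hh Q=L^\infty(\hh\HH)$, $L=L^2(\HH)$. The left Haar weight, its GNS map and the modular element are $\ph_\HH,\Lambda_\HH,\delta_\HH$. The unitaries $W\in Q\tens\hh Q$, $\hh W=W_{21}^*$ and $V\in\hh Q'\tens Q$ satisfy
\[
\Delta_\HH(h)=W^*(\I\tens h)W=V(h\tens\I)V^*,\qquad(\id\tens\Delta_\HH)\hh W=\hh W_{13}\hh W_{12},
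\]
and $\Delta_{\hh\HH}(y)=\hh W^*(\I\tens y)\hh W$. For $h\in\gN_{\ph_\HH}$ and $\eta\in\Dom(\delta_\HH^{1/2})$ we have
\begin{equation}\label{eq-V}
(\Lambda_\HH\tens\id)\bigl(\Delta_\HH(h)\bigr)\eta=V\bigl(\Lambda_\HH(h)\tens\delta_\HH^{1/2}\eta\bigr).
\end{equation}
In any locally compact quantum group, conjugation by a unitary $v$ with $\Delta(v)=v\tens v$ multiplies both Haar weights by scalars, by their uniqueness. Hence $v$ commutes with the modular element. Also, only scalars satisfy $\Delta(x)=\I\tens x$ or $\Delta(x)=x\tens\I$.

\section{Braided locally compact quantum groups}

\subsection{Definition}

A \emph{Yetter--Drinfeld algebra} over $\HH$ is a von Neumann algebra $X$ with left actions $\alpha\colon X\to Q\tens X$ and $\beta\colon X\to\hh Q\tens X$ such that
\begin{equation}\label{eq-YD}
\bigl((\id\tens\alpha)\beta(x)\bigr)_{213}=W_{12}\,(\id\tens\beta)\alpha(x)\,W_{12}^*,\qquad x\in X.
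\end{equation}
Following \cite{NV}, we let $X\boxtimes Y\subseteq\B(L)\tens X\tens Y$ be the von Neumann algebra generated by
\[
\iota_1(x)=\beta(x)_{12},\qquad\iota_2(y)=\alpha(y)_{13},\qquad x\in X,\ y\in Y.
\]
This is the braided tensor product of \cite{DCK,KrS}, see Appendix \ref{app-compare}. By \eqref{eq-YD}, the formulas
\begin{equation}\label{eq-actions}
\alpha(z)=W_{12}^*\bigl((\id\tens\alpha\tens\id)z\bigr)_{2134}W_{12},\qquad
\beta(z)=\hh W_{12}^*\bigl((\id\tens\id\tens\beta)z\bigr)_{2314}\hh W_{12}
\end{equation}
define the actions on $X\boxtimes Y$ for which $\iota_1$ and $\iota_2$ are equivariant. For equivariant homomorphisms, $f\boxtimes g$ is the restriction of $\id\tens f\tens g$. The associativity isomorphism is the one which matches the embeddings of the three factors.

A \emph{braided bialgebra} over $\HH$ is a Yetter--Drinfeld algebra $N$ with an injective equivariant homomorphism $\Delta\colon N\to N\boxtimes N$ such that $(\Delta\boxtimes\id)\Delta=(\id\boxtimes\Delta)\Delta$.

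\begin{definition}\label{def-main}
A braided bialgebra $N$ is a \emph{braided locally compact quantum group} if there are n.s.f.~weights $\ph,\psi$ on $N$ and group-like operators $\gamma$ for $\HH$ and $\hh\gamma$ for $\hh\HH$ such that for all $x\in N^+$
\begin{align}
(\id\tens\id\tens\ph)\Delta(x)&=\ph(x)\,\gamma\tens\I,\label{eq-left}\\
(\id\tens\psi\tens\id)\Delta(x)&=\psi(x)\,\hh\gamma\tens\I\label{eq-right}
\end{align}
in the extended positive part of $\B(L)\tens N$. We call $\ph$ and $\psi$ the \emph{left} and \emph{right Haar weights}.
\end{definition}

For trivial $\HH$ this is the definition of Kustermans and Vaes, in the strong form of \cite[Proposition 3.1]{KV03}. If $\ph=\psi$ is a state invariant under $\alpha$ and $\beta$, the two slices are $\iota_1\circ(\id\boxtimes\ph)$ and $\iota_2\circ(\ph\boxtimes\id)$, and we recover the condition of \cite[Section 3.1]{KrS}.

\begin{remark}\label{rem-sharp}
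Condition \eqref{eq-YD} is unchanged if we replace $(\HH,\alpha,\beta)$ by $(\hh\HH,\beta,\alpha)$. Flipping the last two legs turns $X\boxtimes Y$ over $\HH$ into $Y\boxtimes X$ over $\hh\HH$. So $N$ with $\Delta^\sharp(x)=\Delta(x)_{132}$ is a braided bialgebra over $\hh\HH$, which we denote by $N^\sharp$. Passing to $N^\sharp$ exchanges \eqref{eq-left} and \eqref{eq-right}.
\end{remark}

\subsection{Bosonization}

Let $N$ be a Yetter--Drinfeld algebra and let
\[
M=\hh\HH\ltimes N=\bigl(\beta(N)\cup(Q\tens\I)\bigr)''\subseteq\B(L)\tens N.
\]
We regard $N$ and $Q$ as subalgebras of $M$, so that $\beta(x)=\hh W^*(\I\tens x)\hh W$ in $\hh Q\tens M$. The formulas
\[
\rho(m)=V_{13}(m\tens\I)V_{13}^*,\qquad\lambda(m)=W_{12}^*\bigl((\id\tens\alpha)m\bigr)_{213}W_{12}
\]
define commuting right and left actions of $\HH$ on $M$. Both equal $\Delta_\HH$ on $Q$, and $\lambda|_N=\alpha$. The fixed point algebra of the dual action $\rho$ is $N$ (\cite[Theorem 2.7]{Vaes}), so $N\cap Q=\CC\I$.

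We have $N\boxtimes N\subseteq M\tens N\subseteq M\tens M$. Inside $M\tens M$ this algebra is generated by $N\tens\I$ and $\alpha(N)$, and its actions are
\begin{equation}\label{eq-actionsM}
\alpha(z)=(\lambda\tens\id)z,\qquad\beta(z)=\hh W_{12}^*\hh W_{13}^*\,z_{23}\,\hh W_{13}\hh W_{12}.
\end{equation}

For $y\in\B(L)\tens(N\boxtimes N)\subseteq\B(L)\tens\B(L)\tens N\tens N$ put $\Psi(y)=W_{13}^*\,y_{3124}\,W_{13}$. Then $\Psi(h\tens\I)=\Delta_\HH(h)$ for $h\in Q$. By \eqref{eq-actions}, $\Psi(\beta(z))$ is $z$ regarded as an element of $M\tens M$. So $\Psi$ embeds $\hh\HH\ltimes(N\boxtimes N)$ in $M\tens M$. Given an injective equivariant homomorphism $\Delta\colon N\to N\boxtimes N$, we put $\Delta_M=\Psi\circ(\id\tens\Delta)$. This map extends both $\Delta$ and $\Delta_\HH$. The same construction applied to $\iota_1$ gives $\rho$. Thus, for $m\in M$,
\begin{equation}\label{eq-DeltaM}
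\Delta_M(m)=W_{13}^*\bigl((\id\tens\Delta)m\bigr)_{3124}W_{13},\qquad
\rho(m)=W_{13}^*\bigl((\id\tens\iota_1)m\bigr)_{3124}W_{13}.
\end{equation}

\begin{proposition}\label{prop-boson}
The map $\Delta_M$ is coassociative if and only if $\Delta$ is. Moreover
\begin{equation}\label{eq-proj}
\begin{gathered}
(\id\tens\rho)\Delta_M=(\Delta_M\tens\id)\rho,\qquad(\lambda\tens\id)\Delta_M=(\id\tens\Delta_M)\lambda,\\
(\rho\tens\id)\Delta_M=(\id\tens\lambda)\Delta_M.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
The map $\Psi\tens\id$ embeds $(N\boxtimes N)\boxtimes N$ in $M\tens M\tens N$, and $N\boxtimes(N\boxtimes N)$ is contained in the same algebra. In both cases the three copies of $x\in N$ are $x\tens\I\tens\I$, $\alpha(x)\tens\I$ and $(\id\tens\alpha)\alpha(x)$. The maps $\Delta\boxtimes\id$ and $\id\boxtimes\Delta$ become $\Delta_M\tens\id$ and $\id\tens\Delta_M$. This proves the first claim.

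Equations \eqref{eq-proj} are clear on $Q$. On $N$, the first one holds because $\Delta(N)\subseteq M\tens N$, and the second is equivariance of $\Delta$ for $\alpha$. The third holds because $\rho\tens\id$ and $\id\tens\lambda$ agree on $N\tens\I$ and on $\alpha(N)$.
\end{proof}

If $N$ is a braided bialgebra, $(M,\Delta_M)$ is its \emph{bosonization}.

Let $\KK$ be a locally compact quantum group, and write $(M,\Delta_M)$ for $L^\infty(\KK)$. A \emph{projection} of $\KK$ onto $\HH$ consists of an inclusion of bialgebras $Q\subseteq M$ and commuting actions $\lambda,\rho$ of $\HH$ on $M$ which extend $\Delta_\HH$ and satisfy \eqref{eq-proj}. This is the von Neumann algebraic form of a pair of morphisms $\HH\to\KK\to\HH$ composing to the identity (\cite{MRW12,KaS}). The next statement is essentially in \cite{KaS,MRW17}. We give the proof in our conventions.

\begin{proposition}\label{prop-radford}
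If $\KK$ has a projection onto $\HH$, then $(M,\Delta_M,\lambda,\rho)$ is the bosonization of a unique braided bialgebra.
\end{proposition}

\begin{proof}
We must take for $N$ the fixed points of $\rho$, with $\alpha=\lambda|_N$, $\beta(x)=\hh W^*(\I\tens x)\hh W$ and $\Delta=\Delta_M|_N$. Since $\rho$ restricts to $\Delta_\HH$ on $Q$, the Landstad--Vaes theorem (\cite[Proposition 1.22]{VV}, \cite{KaS}) says that $\beta$ is an action and $M=\hh\HH\ltimes N$, with dual action $\rho$. Applying $\id\tens\lambda$ to the formula for $\beta$ gives \eqref{eq-YD}.

Let $N_1=\{x\in N\mid\Delta(x)\in N\boxtimes N\}$. By \eqref{eq-actionsM}, this von Neumann algebra is $\beta$-invariant. From \eqref{eq-proj} we get a unitary representation $P\in Q\tens L^\infty(\hh\KK)$ of $\HH$ such that
\begin{equation}\label{eq-P}
(\rho\tens\id)W^\KK=W^\KK_{13}P_{23},\qquad(\lambda\tens\id)W^\KK=P_{13}W^\KK_{23}.
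\end{equation}
Indeed, the first leg of $W_{13}^{\KK*}(\rho\tens\id)(W^\KK)$ satisfies $\Delta_M(x)=\I\tens x$ and so is trivial, and the second formula then follows from the last equation in \eqref{eq-proj}. For $F=W^\KK P^*$ we obtain
\[
(\rho\tens\id)F=F_{13},\qquad(\Delta_M\tens\id)F=F_{13}P_{13}F_{23}P_{13}^*=F_{13}\,(\alpha\tens\id)(F).
\]
Hence $F\in N_1\tens L^\infty(\hh\KK)$. As $W^\KK=FP$, the algebras $N_1$ and $Q$ generate $M$. So $M=\hh\HH\ltimes N_1$, and taking fixed points of $\rho$ gives $N_1=N$. The map $\Delta$ is equivariant by \eqref{eq-actionsM} and \eqref{eq-proj}, and coassociative by Proposition \ref{prop-boson}.
\end{proof}

Let $T=(\id\tens\ph_\HH)\rho$. This is an n.s.f.~operator valued weight from $M$ to $N$. The notation $\theta_\gamma$ below stands for the weight $\theta(\gamma^{1/2}\cdot\gamma^{1/2})$, and is made precise in Section \ref{sect-rel}.

\begin{theorem}\label{thm-main}
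For a braided bialgebra $N$ over $\HH$ the following are equivalent:
\begin{enumerate}
\item $N$ is a braided locally compact quantum group,
\item the bosonization of $N$ is a locally compact quantum group,
\item the bosonization of $N^\sharp$ is a locally compact quantum group.
\end{enumerate}
In this case the left and right Haar weights of the bosonization $\KK$ of $N$ are
\begin{equation}\label{eq-Haar}
\ph_\KK=(\ph\circ T)_\gamma,\qquad\psi_\KK=(\psi\circ T)_{\delta_\HH}.
\end{equation}
Bosonization is a bijection, up to isomorphism, between braided locally compact quantum groups over $\HH$ and locally compact quantum groups with a projection onto $\HH$.
\end{theorem}

\section{The Haar weights}

In this section we prove Theorem \ref{thm-main}.

\subsection{Relatively invariant weights}\label{sect-rel}

We use the extended positive part of \cite{Haagerup}. Its elements are closed positive quadratic forms, not necessarily densely defined, and they can be sliced by normal weights in any order. We write $Y\sq Z$ if $\omega(Y)=\omega(Z)$ for every normal positive functional $\omega$ with $\omega(Z)<\infty$. This relation is transitive and is equality when $Z$ is bounded. It is preserved by homomorphisms, and by slicing with a normal weight, which is a sum of normal positive functionals. Since $Y$ is closed, $Y\sq Z$ holds as soon as the two forms agree on a form core for $Z$.

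Let $A\colon X\to R\tens X$ be a homomorphism and let $\kappa$ be strictly positive and affiliated with $R$. An n.s.f.~weight $\theta$ on $X$ is \emph{$\kappa$-invariant} for $A$ if
\[
(\id\tens\theta)A(x)\sq\theta(x)\kappa,\qquad x\in X^+.
\]
This is a condition only on those $x$ with $\theta(x)<\infty$, and it extends to the extended positive part by monotone limits. We use the same terminology for $A\colon X\to X\tens R$, and everything below has a right-handed version. For a comultiplication we speak of \emph{left} and \emph{right} $\kappa$-invariance. Haar weights are the case $\kappa=\I$, and $\ph_\HH$ is right $\delta_\HH$-invariant.

\begin{lemma}\label{lem-core}\hspace*{\fill}
\begin{enumerate}
\item\label{core1} If $\theta$ is $\kappa$-invariant, $R_0$ is a von Neumann algebra and $y\in(R_0\tens X)^+$, then $(\id\tens\id\tens\theta)(\id\tens A)y\sq(\id\tens\theta)(y)\tens\kappa$.
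\item\label{core2} If $\theta((\omega_\xi\tens\id)A(a^*a))=\|\kappa^{1/2}\xi\|^2\theta(a^*a)$ for $a$ in a core for the GNS map $\Lambda_\theta$ and $\xi$ in a core for $\kappa^{1/2}$, then $\theta$ is $\kappa$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
Ad \eqref{core1}. The two forms agree on $\eta\tens\xi$ when $\eta$ and $\xi$ are in the form domains of $(\id\tens\theta)y$ and $\kappa$. By polarization in each variable they agree on the span of such vectors, which is a form core for the right-hand side.Ad \eqref{core2}. Fix $\xi$ and an orthonormal basis $(e_j)$, and put $a_j=(\omega_{e_j,\xi}\tens\id)A(a)$. Then $\sum_ja_j^*a_j=(\omega_\xi\tens\id)A(a^*a)$. So on the core, $\Lambda_\theta(a)\mapsto(\Lambda_\theta(a_j))_j$ is $\|\kappa^{1/2}\xi\|$ times an isometry. As $\Lambda_\theta$ is $\sigma$-strong$^*$--norm closed, the same is true on all of $\gN_\theta$. For fixed $a\in\gN_\theta$ we now have two forms agreeing on a form core for $\kappa$.
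\end{proof}

We need two known results. The first is the implication (RI1)$\Rightarrow$(RI3) of \cite{Kr}. For Haar weights it is \cite[Proposition 3.1]{KV03}.
\begin{enumerate}
\item[(K)] If $A$ is an action of a locally compact quantum group and $\kappa$ is group-like, then equality holds in Lemma \ref{lem-core}\eqref{core1}. In particular $(\id\tens\theta)A(x)=\theta(x)\kappa$ for all $x\in X^+$.
\end{enumerate}
Let us say that a strictly positive $\gamma$ affiliated with $X$ \emph{scales} $\theta$ if every $\theta\circ\Ad\gamma^{is}$ is a multiple of $\theta$. The multiple is a semicontinuous character of $\RR$, so it equals $c^s$ for some $c>0$, and $\sigma^\theta_t(\gamma^{is})=c^{ist}\gamma^{is}$. The second result is from \cite{VaesRN}.
\begin{enumerate}
\item[(R)] If $\gamma$ scales $\theta$, there is an n.s.f.~weight $\theta_\gamma$ with $[D\theta_\gamma:D\theta]_t=c^{it^2/2}\gamma^{it}$. Its GNS map is the closure of $a\mapsto\Lambda_\theta(a\gamma^{1/2})$, defined for those $a$ for which $a\gamma^{1/2}$ is bounded and has closure in $\gN_\theta$. Its modular conjugation is a scalar multiple of that of $\theta$.
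\end{enumerate}
Note that $(\theta_\gamma)_{\gamma^{-1}}=\theta$.

\begin{lemma}\label{lem-perturb}
Let $\theta$ be $\kappa$-invariant for $A$ and let $\gamma$ scale $\theta$. Suppose that $A(\gamma)=\gamma_0\tens\gamma$, where $\gamma_0$ is strictly positive and strongly commutes with $\kappa$. Then $\theta_\gamma$ is $\kappa\gamma_0^{-1}$-invariant.
\end{lemma}

\begin{proof}
Let $a$ be as in (R), let $b$ be the closure of $a\gamma^{1/2}$, and let $\xi$ have bounded spectral support for $\log\kappa$ and $\log\gamma_0$. Put $\xi'=\gamma_0^{-1/2}\xi$. Since $A(a)(\gamma_0^{1/2}\tens\gamma^{1/2})\subseteq A(b)$, we have
\begin{equation}\label{eq-perturb}
\bigl((\omega_{e_j,\xi}\tens\id)A(a)\bigr)\gamma^{1/2}\subseteq(\omega_{e_j,\xi'}\tens\id)A(b).
\end{equation}
Summing the squared norms of the GNS vectors over $j$ gives
\[
\theta_\gamma\bigl((\omega_\xi\tens\id)A(a^*a)\bigr)=\theta\bigl((\omega_{\xi'}\tens\id)A(b^*b)\bigr)=\|\kappa^{1/2}\xi'\|^2\,\theta_\gamma(a^*a).
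\]
Now apply Lemma \ref{lem-core}\eqref{core2}.
\end{proof}

The following weakening of the Kustermans--Vaes axioms is what allows us to assume no equivariance in Definition \ref{def-main}.

\begin{proposition}\label{prop-twist}
Let $(M,\Delta_M)$ be a bialgebra with a group-like operator $\gamma$, a left $\gamma$-invariant weight $\theta$, and a right invariant weight which is scaled by $\gamma$. Then $\gamma$ scales $\theta$, and $\theta_\gamma$ is left invariant. In particular $(M,\Delta_M)$ is a locally compact quantum group.
\end{proposition}

The proof is given in Appendix \ref{app-twist}.

\subsection{Dual weights}

Let $M=\hh\HH\ltimes N$ and let $\chi$ be an n.s.f.~weight on $N$. By \cite[Section 3]{Vaes}, the dual weight $\chi T=\chi\circ T$ has its GNS representation on $L\tens L^2(N)$, with
\[
\Lambda_{\chi T}(hx)=\Lambda_\HH(h)\tens\Lambda_\chi(x),\qquad h\in\gN_{\ph_\HH},\ x\in\gN_\chi.
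\]
By \cite{Haagerup}, the modular group of $\chi T$ commutes with $T$ and restricts to $\sigma^\chi$ on $N$, and $[D\chi'T:D\chi T]_t=[D\chi':D\chi]_t$. The weight $\chi T$ is $\delta_\HH$-invariant for $\rho$, since $(T\tens\id)\rho(m)\sq T(m)\tens\delta_\HH$ by Lemma \ref{lem-core}\eqref{core1}.

Let $\mathcal{K}$ be a Hilbert space with orthonormal basis $(e_j)$. Let $c=(c_j)$ be a bounded column over $Q$ with $\ph_\HH(c^*c)<\infty$, and put $\Xi=\sum_j\Lambda_\HH(c_j)\tens e_j$. Then
\begin{equation}\label{eq-T}
T(c^*zc)=(\omega_\Xi\tens\id_N)(z),\qquad z\in\bigl(M\tens\B(\mathcal{K})\bigr)^+.
\end{equation}
Indeed, for $x\in\gN_\chi$ the column $cx$ has GNS vector $\Xi\tens\Lambda_\chi(x)$, so $\chi(x^*\cdot x)$ takes the same value on both sides.

We also use the following consequence of \cite[Proposition 2.4]{Vaes}.
\begin{enumerate}
\item[(M)] There are automorphisms $\mu_t$ of $Q$, depending only on $\HH$, such that $\rho\circ\sigma^\theta_t=(\sigma_t^\theta\tens\mu_t)\circ\rho$ for every right action $\rho$ of $\HH$ and every weight $\theta$ which is $\delta_\HH$-invariant for $\rho$.
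\end{enumerate}

\begin{lemma}\label{lem-dual}
Every n.s.f.~weight $\theta$ on $M$ which is $\delta_\HH$-invariant for $\rho$ is a dual weight.
\end{lemma}

\begin{proof}
Fix $\chi_0$ on $N$. Apply (M) to the balanced weight $\chi_0T\oplus\theta$ on $2\times2$ matrices over $M$, and to the matrix unit $e_{21}$. This shows that $u_t=[D\theta:D\chi_0T]_t$ is fixed by $\rho$. So $u_t$ is a $\sigma^{\chi_0}$-cocycle in $N$. By Connes' theorem (\cite[Section VIII.3]{Takesaki}), $u_t=[D\chi:D\chi_0]_t$ for some $\chi$. Then $\theta=\chi T$.
\end{proof}

\begin{lemma}\label{lem-modular}
If the modular group $\sigma$ of $\chi T$ preserves $Q$, then $\chi$ is $\hh\gamma$-invariant for $\beta$, for some group-like operator $\hh\gamma$ of $\hh\HH$.
\end{lemma}

\begin{proof}
Since $\sigma_t$ commutes with $T$ and $T(h)=\ph_\HH(h)\I$ on $Q^+$, the restriction of $\sigma_t$ to $Q$ preserves $\ph_\HH$. So it commutes with the modular group $\sigma^\HH$ of $\ph_\HH$. Put $a_t=\sigma^\HH_t\circ\sigma_{-t}|_Q$ and define $\hh\gamma$ by $\hh\gamma^{it}\Lambda_\HH(h)=\Lambda_\HH(a_t(h))$.

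Statement (M), applied to $\chi T$ and to $\ph_\HH$, gives $\Delta_\HH\circ a_t=(a_t\tens\id)\circ\Delta_\HH$. Recall that $W^*(\Lambda_\HH(h)\tens\Lambda_\HH(k))=(\Lambda_\HH\tens\Lambda_\HH)(\Delta_\HH(k)(h\tens\I))$. It follows that
\[
W(\hh\gamma^{it}\tens\I)W^*=\hh\gamma^{it}\tens\hh\gamma^{it}.
\]
As $W\in Q\tens\hh Q$, this shows that $\hh\gamma^{it}\in\hh Q$ and that $\hh\gamma$ is group-like.

Let $y\in\gN_\chi$ be entire for $\sigma^\chi$, and let $h$ be obtained from an element of $\gN_{\ph_\HH}$ by Gaussian smoothing along $\sigma$ and $\sigma^\HH$. Put $y'=\sigma_{i/2}(y)\in N$ and $h'=\sigma_{i/2}(h)\in Q$. We use \eqref{eq-T} and then the identity $\theta(a^*a)=\theta(\sigma^\theta_{i/2}(a)\sigma^\theta_{i/2}(a)^*)$ for the three weights $\chi T$, $\ph_\HH$ and $\chi$:
\begin{align*}
\chi\bigl((\omega_{\Lambda_\HH(h)}\tens\id)\beta(y^*y)\bigr)&=\chi T(h^*y^*yh)=\chi T(y'h'h'^*y'^*)=\ph_\HH(h'h'^*)\,\chi(y'y'^*)\\
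&=\bigl\|\Lambda_\HH(\sigma^\HH_{-i/2}(h'))\bigr\|^2\chi(y^*y)=\bigl\|\hh\gamma^{1/2}\Lambda_\HH(h)\bigr\|^2\chi(y^*y).
\end{align*}
These $y$ form a core for $\Lambda_\chi$, and these $\Lambda_\HH(h)$ form a core for $\hh\gamma^{1/2}$. So Lemma \ref{lem-core}\eqref{core2} applies.
\end{proof}

\subsection{From the braided group to its bosonization}

Let $N$ be a braided bialgebra with bosonization $M$. We say that \eqref{eq-left} or \eqref{eq-right} holds \emph{weakly} if it holds with $\sq$ in place of equality.

\begin{lemma}\label{lem-auto}
If \eqref{eq-left} holds, then $\ph$ is $\gamma$-invariant for $\alpha$. If \eqref{eq-right} holds, then $\psi$ is $\hh\gamma$-invariant for $\beta$.
\end{lemma}

\begin{proof}
Equation \eqref{eq-left} says that $(\id\tens\ph)\Delta(x)=\ph(x)\gamma$ in the extended positive part of $M$. Choose $\omega'\in M_*^+$ with $\omega'(\gamma)=1$, and let $\omega\in Q_*^+$. Apply $\omega\tens\omega'\tens\ph$ to $(\lambda\tens\id)\Delta(x)=(\id\tens\Delta)\alpha(x)$. Since $\lambda(\gamma)=\gamma\tens\gamma$, we get $\ph(x)\omega(\gamma)=\ph((\omega\tens\id)\alpha(x))$. The second statement is the first one for $N^\sharp$.
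\end{proof}

\begin{proposition}\label{prop-forward}
Suppose that \eqref{eq-left} and \eqref{eq-right} hold weakly and that $\psi$ is $\hh\gamma$-invariant for $\beta$. Then $M$ is a locally compact quantum group with Haar weights \eqref{eq-Haar}.
\end{proposition}

\begin{proof}
\emph{Step 1: $\ph T$ is left $\gamma$-invariant.} The first equation in \eqref{eq-proj} gives
\begin{equation}\label{eq-Tequiv}
(\id\tens T)\Delta_M(m)=\Delta(T(m)),\qquad m\in M^+.
\end{equation}
Hence $(\id\tens\ph T)\Delta_M(m)\sq\ph T(m)\,\gamma$.

\emph{Step 2: $\psi T$ is right $\delta_\HH$-invariant.} For $m\in M^+\subseteq(\B(L)\tens N)^+$ let $E(m)=(\id\tens\psi)(m)$, an element of the extended positive part of $\B(L)$. Slice the second leg in both formulas \eqref{eq-DeltaM} with $\psi$. The unitary $W_{13}$ does not involve this leg. Lemma \ref{lem-core}\eqref{core1} for $\Delta$, and (K) for $\beta$, give
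\begin{equation}\label{eq-E}
(E\tens\id)\Delta_M(m)\sq W^*\bigl(\hh\gamma\tens E(m)\bigr)W\tens\I=(E\tens\id)\rho(m).
\end{equation}
Next we express $\psi T$ through $E$. By (K) we have $E(x)=\psi(x)\hh\gamma$ for $x\in N^+$. Therefore
\[
\psi T(m)\,\hh\gamma=E(T(m))=(\id\tens\ph_\HH)\bigl(V(E(m)\tens\I)V^*\bigr).
\]
Choose $\xi$ with $\|\hh\gamma^{1/2}\xi\|=1$. Then $\psi T=w\circ E$, where $w$ is the normal weight $(\omega_\xi\tens\ph_\HH)(V(\,\cdot\tens\I)V^*)$ on $\B(L)$. Slicing \eqref{eq-E} with $w$ we obtain
\[
(\psi T\tens\id)\Delta_M(m)\sq(\psi T\tens\id)\rho(m)\sq\psi T(m)\,\delta_\HH.
\]

\emph{Step 3: every group-like operator of $\HH$ scales $\psi T$.} Let $v\in Q$ be a unitary with $\Delta_\HH(v)=v\tens v$. For $x\in N^+$ the element $vxv^*$ is fixed by $\rho$, so it lies in $N$. Applying $E$ gives $\psi(vxv^*)\hh\gamma=\psi(x)\,v\hh\gamma v^*$. Thus $\psi\circ\Ad v$ is a multiple of $\psi$. Since $\ph_\HH\circ\Ad v$ is a multiple of $\ph_\HH$, the map $T\circ\Ad v$ is a multiple of $\Ad v\circ T$. This proves the claim.

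By Steps 2 and 3 and Lemma \ref{lem-perturb}, the weight $(\psi T)_{\delta_\HH}$ is right invariant. It is scaled by $\gamma$, because $\gamma$ scales $\psi T$ and commutes with $\delta_\HH$. By Step 1, Proposition \ref{prop-twist} applies to $\theta=\ph T$.
\end{proof}

\subsection{From the bosonization to the braided group}

\begin{proposition}\label{prop-back}
Suppose that the bosonization of $N$ is a locally compact quantum group $\KK$. Then there are $\ph,\psi,\gamma,\hh\gamma$ such that \eqref{eq-Haar} and \eqref{eq-left} hold, and \eqref{eq-right} holds weakly. Both weights are relatively invariant for $\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the weights.} Slice the first leg of $(\id\tens\rho)\Delta_M=(\Delta_M\tens\id)\rho$ with $\psi_\KK$ and use (K). This shows that $\psi_\KK$ is invariant for $\rho$. By the same identity, the first leg of $(\delta_\KK^{-it}\tens\I)\rho(\delta_\KK^{it})$ satisfies $\Delta_M(x)=\I\tens x$. So $\rho(\delta_\KK)=\delta_\KK\tens\delta'$ for a group-like operator $\delta'$ of $\HH$. By Lemma \ref{lem-perturb}, $\ph_\KK=(\psi_\KK)_{\delta_\KK^{-1}}$ is $\delta'$-invariant for $\rho$.

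The operators $\delta'$ and $\delta_\HH$ commute, so $\gamma=\delta_\HH\delta'^{-1}$ is group-like. Group-like operators scale $\ph_\KK$ and $\psi_\KK$, and we put
\[
\theta_l=(\ph_\KK)_{\gamma^{-1}},\qquad\theta_r=(\psi_\KK)_{\delta_\HH^{-1}}.
\]
By Lemma \ref{lem-perturb}, both weights are $\delta_\HH$-invariant for $\rho$. By the same lemma, for $\Delta_M$ the weight $\theta_l$ is left $\gamma$-invariant and $\theta_r$ is right $\delta_\HH$-invariant. Lemma \ref{lem-dual} gives $\theta_l=\ph T$ and $\theta_r=\psi T$ for n.s.f.~weights $\ph,\psi$ on $N$.

\emph{Step 2: left invariance.} Choose $k\in Q^+$ with $\ph_\HH(k)=1$. For $x\in N^+$ the element $m=x^{1/2}kx^{1/2}$ satisfies $T(m)=x$. By \eqref{eq-Tequiv},
\[
(\id\tens\ph)\Delta(x)=(\id\tens\theta_l)\Delta_M(m)\sq\ph(x)\gamma.
\]
Since $\Delta\colon N\to M\tens N$ is an action of $\KK$, (K) gives \eqref{eq-left}.

\emph{Step 3: relative invariance.} The scaling group $\tau$ of $\KK$ preserves $Q$, because morphisms intertwine scaling groups (\cite{MRW12}). Let $h\in Q$ and $z=\sigma^{\psi_\KK}_t(h)$. From $\Delta_M\sigma_t^{\psi_\KK}=(\sigma_t^{\psi_\KK}\tens\tau_{-t})\Delta_M$ we get $\Delta_M(z)\in M\tens Q$. By \cite[Theorem 2.7]{Vaes}, the range of the action $\Delta_M\colon Q\to M\tens Q$ consists of all $y\in M\tens Q$ with $(\Delta_M\tens\id)y=(\id\tens\Delta_M)y$. Hence $z\in Q$. In the same way, $\Delta_M\sigma_t^{\ph_\KK}=(\tau_t\tens\sigma_t^{\ph_\KK})\Delta_M$ shows that $\sigma^{\ph_\KK}$ preserves $Q$.

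As $\gamma$ and $\delta_\HH$ are affiliated with $Q$, the modular groups of $\theta_l$ and $\theta_r$ preserve $Q$ as well. By Lemma \ref{lem-modular}, $\ph$ and $\psi$ are relatively invariant for $\beta$. Let $\hh\gamma$ be the group-like operator obtained for $\psi$.

\emph{Step 4: right invariance.} Let $\psi(x)<\infty$ and regard $Y=(\id\tens\psi\tens\id)\Delta(x)$ as a form on $L\tens L^2(\KK)$. Take $h\in\gN_{\ph_\HH}$ with $\Lambda_\HH(h)\in\Dom(\hh\gamma^{1/2})$, and $\eta\in L^2(\KK)$ in the domain of $\delta_\HH^{1/2}$. By \eqref{eq-T},
\[
\theta_r(h^*xh)=\psi(x)\,\|\hh\gamma^{1/2}\Lambda_\HH(h)\|^2<\infty.
\]
Now use \eqref{eq-T} for the column $c=\Delta_\HH(h)(\I\tens\eta)$. By \eqref{eq-V} its vector is $\Xi=V(\Lambda_\HH(h)\tens\delta_\HH^{1/2}\eta)$. So
\[
\omega_\Xi(Y)=\theta_r\bigl((\id\tens\omega_\eta)\Delta_M(h^*xh)\bigr)=\psi(x)\,\|\hh\gamma^{1/2}\Lambda_\HH(h)\|^2\,\|\delta_\HH^{1/2}\eta\|^2.
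\]
By polarization, $V^*YV$ agrees with $\psi(x)\hh\gamma\tens\I$ on the span of the vectors $\Lambda_\HH(h)\tens\delta_\HH^{1/2}\eta$. This span is a form core, as in the proof of Lemma \ref{lem-modular}. Since $V\in\hh Q'\tens Q$ commutes with $\hh\gamma\tens\I$, we get $Y\sq\psi(x)\hh\gamma\tens\I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The implication (1)$\Rightarrow$(2) and formulas \eqref{eq-Haar} follow from Lemma \ref{lem-auto} and Proposition \ref{prop-forward}.

Assume (2) and take $\ph,\psi$ from Proposition \ref{prop-back}. By Lemma \ref{lem-auto}, $\ph$ is $\gamma$-invariant for $\alpha$. So $N^\sharp$, with left weight $\psi$ and right weight $\ph$, satisfies the assumptions of Proposition \ref{prop-forward}. Its bosonization is therefore a locally compact quantum group. This quantum group acts on $N$ by $\Delta^\sharp$, and $\psi$ is $\hh\gamma$-invariant for this action. Now (K) gives equality in \eqref{eq-right}, which proves (1).

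The equivalence of (1) and (3) follows by Remark \ref{rem-sharp}. The last statement follows from Propositions \ref{prop-boson} and \ref{prop-radford}.
\end{proof}

\section{Further results}

From now on $N$ is a braided locally compact quantum group and $\KK$ is its bosonization.

\subsection{Uniqueness and modular data}

\begin{theorem}\label{thm-structure}\hspace*{\fill}
\begin{enumerate}
\item\label{st1} The Haar weights $\ph$ and $\psi$ are unique up to scalars, and $\gamma$ and $\hh\gamma$ are unique.
\item\label{st2} Both weights are relatively invariant for both actions $\alpha$ and $\beta$.
\item\label{st3} There are $\nu>0$ and a strictly positive $\delta$ affiliated with $N$ such that, after normalizing $\psi$,
\[
[D\psi:D\ph]_t=\nu^{it^2/2}\delta^{it},\qquad\Delta(\delta^{it})=\iota_1(\delta^{it})\iota_2(\delta^{it}).
\]
Moreover $\delta_\KK^{it}=\delta^{it}\delta_\HH^{it}\gamma^{-it}$.
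\item\label{st4} The scaling group $\tau$ of $\KK$ preserves $N$, and on $N$ we have
\[
\Delta\circ\tau_t=(\tau_t\tens\tau_t)\circ\Delta,\qquad\Delta\circ\sigma^\ph_t=\bigl((\Ad\gamma^{-it}\circ\tau_t)\tens\sigma^\ph_t\bigr)\circ\Delta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Ad \eqref{st1}. Let $\ph',\gamma'$ also satisfy \eqref{eq-left}. By Theorem \ref{thm-main}, $(\ph'T)_{\gamma'}$ and $(\ph T)_\gamma$ are left Haar weights of $\KK$, so they are proportional. By (R), the cocycle $[D\ph':D\ph]_t=[D\ph'T:D\ph T]_t$ is a scalar multiple of $\gamma'^{-it}\gamma^{it}$. It therefore lies in $N\cap Q=\CC\I$. Hence $\ph'$ is a multiple of $\ph$, and then $\gamma'=\gamma$. For $\psi$ use $N^\sharp$.

Ad \eqref{st2}. By \eqref{st1}, the weights are those of Proposition \ref{prop-back}. This gives the claim for $\beta$. For $\alpha$ use $N^\sharp$.

Ad \eqref{st3}. In the proof of Proposition \ref{prop-back} we found $\rho(\delta_\KK)=\delta_\KK\tens\delta'$ with $\delta'=\delta_\HH\gamma^{-1}$. So $\delta=\delta_\KK\delta'^{-1}$ is a group-like operator of $\KK$ affiliated with $N$. The last equation in \eqref{eq-proj} gives $\alpha(\delta)=\I\tens\delta$, and hence $\Delta(\delta^{it})=\iota_1(\delta^{it})\iota_2(\delta^{it})$. The formula for the cocycle follows from (R) and the chain rule along $\psi T$, $\psi_\KK$, $\ph_\KK$, $\ph T$.

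Ad \eqref{st4}. The morphism $\HH\to\KK$ intertwines the scaling groups, so $\rho\circ\tau_t=(\tau_t\tens\tau^\HH_t)\circ\rho$ and $\tau$ preserves $N$. The two formulas are restrictions of those for $\KK$, since $\sigma^\ph_t=\Ad\gamma^{-it}\circ\sigma_t^{\ph_\KK}$ on $N$.
\end{proof}

For $\gamma=\I$, the formulas in \eqref{st4} have the form found for $\SU_q(2)$ in \cite[Section 3.2]{KrS}.

\subsection{Duality}

Dualizing the morphisms $\HH\to\KK\to\HH$ gives a projection of $\hh\KK$ onto $\hh\HH$ (\cite{MRW12,KaS}). The corresponding copy of $\hh Q$ in $L^\infty(\hh\KK)$ is generated by the second leg of the unitary $P$ from \eqref{eq-P}. We define the \emph{dual} $\hh N$ of $N$ as the braided bialgebra attached to this projection by Proposition \ref{prop-radford}. Let $J$ and $\hh J$ be the modular conjugations of $\KK$ and $\hh\KK$.

\begin{theorem}\label{thm-dual}
The dual $\hh N$ is a braided locally compact quantum group over $\hh\HH$, and its dual is $N$. The algebra
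\[
\mathcal{B}=\bigl(JQJ\cup\hh J\hh Q\hh J\bigr)'\subseteq\B(L^2(\KK))
\]
is a type I factor containing $N$ and $\hh N$. Its irreducible normal representation restricts to the standard representation of each of them. In particular $L^2(N)$ and $L^2(\hh N)$ are identified by a unitary which is canonical up to a phase.
\end{theorem}

\begin{proof}
The first sentence follows from Theorem \ref{thm-main} and Pontryagin duality for $\KK$. The definition of $\mathcal{B}$ is self-dual, so it is enough to prove the rest for $N$.

Let $\Gamma$ be the GNS map of $\psi_\KK$. As $\psi_\KK$ is invariant for $\rho$, there is an isometry $V^\rho$ with $(\id\tens\omega)(V^\rho)\Gamma(m)=\Gamma((\id\tens\omega)\rho(m))$. The first equation in \eqref{eq-proj} gives $(\id\tens\rho)V^\KK=V^\KK_{12}V^\rho_{13}$. By \cite{KV03}, $V^\KK=(\hh JJ\tens\I)W^\KK_{21}(J\hh J\tens\I)$. So \eqref{eq-P} yields
\[
V^\rho=(\hh JJ\tens\I)P_{21}(J\hh J\tens\I).
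\]
The unitary antipode of $\hh\KK$ preserves $\hh Q$, that is, $J\hh QJ=\hh Q$. Hence the first leg of $V^\rho$ generates $\hh J\hh Q\hh J$.

Now realize $\Gamma$ on $L\tens L^2(N)$ by $\Gamma(m)=\Lambda_{\psi T}(m\delta_\HH^{1/2})$, using \eqref{eq-Haar} and (R). By \eqref{eq-perturb}, $V^\rho$ maps $\Lambda_{\psi T}(b)\tens\delta_\HH^{1/2}\eta$ to $(\Lambda_{\psi T}\tens\id)(\rho(b))\eta$. Taking $b=hx$ and using \eqref{eq-V}, we find $V^\rho=V_{13}$. So in this realization $\hh J\hh Q\hh J=\hh Q'\tens\I$. By (R), $J$ is a scalar multiple of the modular conjugation $\widetilde J$ of $\psi T$.

Let $U=(J_{\ph_\HH}\tens J_\psi)\widetilde J$ be the standard implementation of $\beta$. It belongs to $\hh Q\tens\B(L^2(N))$ and satisfies $U\beta(x)U^*=\I\tens x$ (\cite[Sections 3 and 4]{Vaes}). Conjugation by $U$ fixes $\hh Q'\tens\I$ and maps $\widetilde J(Q\tens\I)\widetilde J$ onto $Q'\tens\I$. Since $Q'$ and $\hh Q'$ generate $\B(L)$, it maps $\mathcal{B}$ onto $\I\tens\B(L^2(N))$. It also maps $N$ onto $\I\tens N$.
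\end{proof}

By Remark \ref{rem-sharp}, we may also regard the dual as a braided locally compact quantum group $(\hh N)^\sharp$ over the original $\HH$.

\begin{corollary}\label{cor-partial}
Let $\KK$ be a locally compact quantum group with a projection onto $\HH$, and let $N=L^\infty(\KK/\HH)$ be the fixed point algebra of $\rho$. Then $\HH\ltimes_\alpha N$ is the von Neumann algebra of a locally compact quantum group $\KK^\sharp$ with a projection onto $\hh\HH$, and $(\KK^\sharp)^\sharp\simeq\KK$.
\end{corollary}

\begin{proof}
Take for $\KK^\sharp$ the bosonization of $N^\sharp$ and apply Theorem \ref{thm-main}.
\end{proof}

\begin{remark}
The operators $\gamma$ and $\hh\gamma$ cannot be dropped from the definition. For the $ax+b$ group, projected onto the dilations, we have $N=L^\infty(\RR)$ and $\Delta(f)(a,b,b')=f(b+ab')$. So $\gamma(a)=a^{-1}$, and by Theorem \ref{thm-structure}\eqref{st1} no other choice is possible. For $N^\sharp$ it is the operator in \eqref{eq-right} that is non-trivial.

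The theorems apply to braided $\SU_q(2)$, whose bosonization is a compact quantum group with a projection onto $\TT$. They also apply to the quantum $\mathrm{E}(2)$ and $az+b$ groups, which have projections (\cite{MRW17,Roy}) and Haar weights (\cite{Baaj,VanDaele}). The corresponding non-compact braided planes thus have Haar weights and duals.
\end{remark}

\appendix
\section{Appendices}

\subsection{Two models of the braided tensor product}\label{app-compare}

Let the actions $\beta$ on $X$ and $\alpha$ on $Y$ be implemented by unitary representations, so that $\beta(x)=U^{\beta*}(\I\tens x)U^\beta$ and $\alpha(y)=U^{\alpha*}(\I\tens y)U^\alpha$. By the pentagon equation,
\[
U^\beta_{12}U^\alpha_{13}U^{\beta*}_{12}U^{\alpha*}_{13}=\I\tens R,
\]
where $R$ is the image of the universal version of $W$ under the two representations. Conjugation by $U^\beta_{12}U^\alpha_{13}$ maps $\iota_1(x)$ to $\I\tens R(x\tens\I)R^*$ and $\iota_2(y)$ to $\I\tens\I\tens y$. These are the embeddings used in \cite{DCK} and \cite[Section A.1]{KrS} for the canonical $\mathrm{R}$-matrix of the Drinfeld double of $\HH$.

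\subsection{Proof of Proposition \ref{prop-twist}}\label{app-twist}

Denote the right invariant weight by $\psi_M$, and let $\psi_M\circ\Ad\gamma^{is}=c^s\psi_M$.

Let $B$ be the group von Neumann algebra of the $ax+b$ group, with its cocommutative comultiplication $\Delta_B$. Its Plancherel weight $\varpi$ is both left and right invariant. Conjugation by a group element multiplies $\varpi$ by a value of the modular function. So the subgroup of dilations, suitably parametrized, gives a group-like operator $u$ with
\[
\varpi\circ\Ad u^{is}=e^{-s}\varpi,\qquad s\in\RR.
\]
Let $\widetilde M=M\tens B$ with the product comultiplication $\Delta_0$, and label the legs of $\widetilde M\tens\widetilde M$ by $1,1',2,2'$. Put
\[
\Omega=\exp\bigl(i(\log\gamma)_1(\log u)_{2'}\bigr),\qquad\widetilde\Delta=\Ad\Omega\circ\Delta_0.
\]
The operators $\gamma$ and $u$ are commuting and group-like. Hence $(\Omega\tens\I)(\Delta_0\tens\id)(\Omega)=(\I\tens\Omega)(\id\tens\Delta_0)(\Omega)$, and $\widetilde\Delta$ is coassociative. We show that $(\widetilde M,\widetilde\Delta)$ is a locally compact quantum group.

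\emph{A left invariant weight.} Let $y\in\widetilde M^+$ with $(\theta\tens\varpi)(y)<\infty$, and put $y'=(\theta\tens\id)y$. The unitary $\Omega$ does not involve leg $2$. By Lemma \ref{lem-core}\eqref{core1}, the slice of $\widetilde\Delta(y)$ by $\theta$ in this leg is therefore in the relation $\sq$ with
\[
\Omega\bigl(\gamma_1\tens\Delta_B(y')_{1'2'}\bigr)\Omega^*.
\]
The first leg of this element lies in the commutative algebra generated by $\gamma$. So it is a measurable field over the spectrum of $\gamma$, with value $e^a(\id\tens\Ad u^{ia})\Delta_B(y')$ at the point $e^a$. The slice of this value by $\varpi$ in leg $2'$ is
\[
e^ae^{-a}(\id\tens\varpi)\Delta_B(y')=(\theta\tens\varpi)(y)\,\I.
\]
By Tonelli's theorem, $\theta\tens\varpi$ is left invariant for $\widetilde\Delta$.

\emph{A right invariant weight.} Let $(\psi_M\tens\varpi)(y)<\infty$ and put $y''=(\id\tens\varpi)y$. The unitary $\Omega$ does not involve leg $1'$ either. The slice of $\widetilde\Delta(y)$ by $\varpi$ in this leg is in the relation $\sq$ with $\Omega(\Delta_M(y'')_{12}\tens\I)\Omega^*$. This is a field over the spectrum of $u$, with value $(\Ad\gamma^{ib}\tens\id)\Delta_M(y'')$ at $e^b$. The slice of this value by $\psi_M$ in leg $1$ is $c^b(\psi_M\tens\varpi)(y)\,\I$. Thus $\psi_M\tens\varpi$ is right $u^{\log c}$-invariant.

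The operator $u^{\log c}$ is group-like for $\widetilde\Delta$, and it scales $\psi_M\tens\varpi$. So Lemma \ref{lem-perturb} gives a right invariant weight.

\emph{Conclusion.} We have shown that $(\widetilde M,\widetilde\Delta)$ is a locally compact quantum group. The map $\Ad\gamma^{is}$ is an automorphism of the bialgebra $M$ which fixes $\gamma$. So $\theta\circ\Ad\gamma^{is}$ is left $\gamma$-invariant as well, and the argument above shows that $(\theta\circ\Ad\gamma^{is})\tens\varpi$ is a left Haar weight on $\widetilde M$. By the uniqueness theorem of \cite{KV00,KV03}, it is a multiple of $\theta\tens\varpi$. Hence $\gamma$ scales $\theta$. By Lemma \ref{lem-perturb}, $\theta_\gamma$ is left invariant. \qed

\end{document}
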